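\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\de}{\partial}
\newcommand{\K}{K\"{a}hler}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Finite TYCZ expansions and nef tangent bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,g)$ be a compact polarized \K\ manifold with finite TYCZ expansion, for instance one admitting a regular quantization. The only known examples are flag manifolds. We prove that if $g$ is \K--Einstein, or more generally satisfies a condition on the Ricci form that holds on every flag manifold, then $M$ is a rational Fano manifold with nef and big tangent bundle. In every dimension, this reduces the homogeneity problem for \K--Einstein metrics with finite expansion to the Campana--Peternell conjecture. It solves the problem in dimension at most five and, by a recent preprint on that conjecture, in dimension six.
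\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact connected complex manifold of dimension $n$ and let $(L,h)$ be a positive Hermitian line bundle on $M$. Denote by $\omega=\Ric(h)$ its curvature form and by $g$ the corresponding \K\ metric; we say that $(M,g)$ is \emph{polarized}. Put $dV=\omega^n/n!$. If $\{s_j\}$ is an $L^2$-orthonormal basis of $H^0(M,L^m)$, the \emph{Kempf distortion function} is
$$T_{mg}(x)=\sum_j h^m(s_j(x),s_j(x)).$$
By Catlin \cite{Cat} and Zelditch \cite{Zel} it has an asymptotic expansion $T_{mg}\sim\sum_{j\ge0}a_jm^{n-j}$ with $a_0=1$, the \emph{Tian--Yau--Catlin--Zelditch (TYCZ) expansion}. The coefficient $a_1$ is half the scalar curvature \cite{Lu}.

Following Loi, Mossa and Zuddas \cite{LMZ}, we call the expansion \emph{finite} if, for all large $m$, the function $T_{mg}$ equals a fixed Laurent polynomial in $m$ with smooth coefficients. The basic examples are the \emph{regular quantizations} of Cahen, Gutt and Rawnsley \cite{CGR}, those for which $T_{mg}$ is constant on $M$ for all large $m$. In that case $T_{mg}$ is the Hilbert polynomial divided by the volume, and $g$ is cscK (\K\ with constant scalar curvature).

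A flag manifold, that is, a compact simply connected homogeneous \K\ manifold, admits a regular quantization whenever its \K\ form is integral \cite{CGR,AL2}. No other compact example is known, and the central question is whether there is one (see \cite{AL1,ALZ,LMZ}):
\begin{quote}
\emph{Is a compact polarized \K\ manifold with a regular quantization, or just with a finite TYCZ expansion, homogeneous?}
\end{quote}
Compactness is needed, as the Simanca metric shows \cite{CL}.

In \cite{LMZ} it is shown that a finite expansion is a polynomial and that the log-term of the Szeg\"o kernel then vanishes. That paper also classifies curves, and cscK surfaces with a radial potential. Recent work on the log-term relates its vanishing to the coefficients $a_j$ \cite{EXX,PS} and proves rigidity near a homogeneous metric \cite{LPZ,LS}, following Lu and Tian \cite{LT}. The closest global result is due to Loi and Caib\u{a}r \cite{LC}, who show that compact projectively induced \K--Einstein surfaces are homogeneous. This covers regular \K--Einstein quantizations for $n=2$.

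Here we make no assumption of symmetry or of closeness to a model. We assume only the following condition on the Ricci form:
\begin{equation}\tag{R}\label{R}
\Ric_\omega=t\,\omega+c\,F^*\omega_{FS}
\end{equation}
for some $t\in\R$, some $c\ge0$ and some holomorphic map $F:M\to\CP^d$. Every \K--Einstein metric satisfies \eqref{R}, with $c=0$. So does every homogeneous \K\ metric on a flag manifold, since a multiple of its Ricci form is projectively induced. Hence \eqref{R} excludes none of the expected examples.

Our main result holds in every dimension.

\begin{theor}\label{main}
Let $(M,g)$ be a compact polarized \K\ manifold with finite TYCZ expansion, satisfying \eqref{R}. Then $M$ is a rational Fano manifold whose tangent bundle is nef and big.
\end{theor}

Campana and Peternell \cite{CP} conjectured that a Fano manifold with nef tangent bundle is rational homogeneous. By the work of several authors, completed by Kanemitsu \cite{Ka1,Ka2}, this is known when $b_2(M)\ge n-4$, and in particular when $n\le5$. The case $n=6$ is the main theorem of the preprint \cite{OAI}. The statements below depend on that preprint only when $n=6$ and $b_2(M)=1$.

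\begin{theor}\label{class}
Let $(M,g)$ be a compact polarized \K\ manifold of dimension $n$ satisfying \eqref{R}. Assume that $n\le6$ or that $b_2(M)\ge n-4$. Then the following are equivalent:
\begin{itemize}
\item[(a)] $g$ is cscK and its TYCZ expansion is finite;
\item[(b)] the quantization is regular;
\item[(c)] $(M,g)$ is a flag manifold with a homogeneous \K\ metric.
\end{itemize}
They are equivalent in every dimension in which the Campana--Peternell conjecture holds.
\end{theor}

In the two cases below, \eqref{R} is automatic.

\begin{cor}\label{cor}
Let $(M,g)$ be a compact polarized \K\ manifold of dimension $n\le6$.
\begin{itemize}
\item[(i)] If $g$ is \K--Einstein, its TYCZ expansion is finite if and only if $(M,g)$ is a flag manifold with a homogeneous metric.
\item[(ii)] If $c_1(M)$ is proportional to $c_1(L)$, for instance if $b_2(M)=1$, the quantization is regular if and only if $(M,g)$ is a flag manifold with a homogeneous metric.
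\end{itemize}
\end{cor}

\begin{remark}
We do not answer the question above in full. We have not removed \eqref{R}, which enters the proof of Theorem \ref{main} only through Lemma \ref{etale}. For $n\ge7$ and $b_2(M)<n-4$, the passage from nefness to homogeneity remains conditional on the Campana--Peternell conjecture.
\end{remark}

The paper is organized as follows. In Section \ref{sec2} we show, by stationary phase, that the natural complexification of $M$ is its twisted cotangent bundle. In Section \ref{sec3} we deduce that certain integral operators on $H^0(M,L^m)$ are differential operators, and that they generate the sheaf of all differential operators on $L^m$. In Section \ref{sec4} we obtain nefness from this by reduction modulo $p$, and we prove the theorems.

\section{The diastasis of a metric with finite TYCZ expansion}\label{sec2}

Throughout Sections \ref{sec2} and \ref{sec3}, $(M,g)$ satisfies the hypotheses of Theorem \ref{main}. Let $\bar M$ be the conjugate manifold and let $\Delta=\{(x,\bar x)\}\subset M\times\bar M$. Since $\Delta$ is totally real of maximal dimension, a meromorphic section on $M\times\bar M$ is determined by its restriction to $\Delta$. Sections are written as functions in local holomorphic frames.

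Let $B_m\in H^0(M\times\bar M,L^m\boxtimes\bar L^m)$ be the Bergman kernel. By hypothesis there is $N\ge0$ such that, for large $m$,
$$m^NT_{mg}=q(m)=\sum_{j=0}^rc_jm^j,\qquad c_j\in C^\infty(M),\quad c_r=1.$$

\begin{lem}\label{kernel}
There is $K\in H^0(M\times\bar M,L\boxtimes\bar L)$ whose restriction to $\Delta$ is $h^{-1}$. The $c_j$ extend to regular functions on the affine variety
$$X=\{(x,w)\in M\times\bar M \ |\ K(x,w)\neq0\},$$
and $m^NB_m=q(m)K^m$ on $X$ for all large $m$.
\end{lem}

\begin{proof}
Put $b_m=m^NB_m$ and $k=h^{-1}$. On $\Delta$ we have $b_m=q(m)k^m$, and hence
\begin{equation}\label{rec}
\sum_{i=0}^{r+1}\binom{r+1}{i}(-k)^{r+1-i}\,b_{m+i}=0 .
\end{equation}
Taking finite differences in the rows and columns gives
\begin{equation}\label{hankel}
\det(b_{m+i+j})_{0\le i,j\le r}=\pm(r!)^{r+1}k^{(r+1)(m+r)}\neq0 .
\end{equation}
Regard $r+1$ consecutive instances of \eqref{rec} as a linear system for the coefficients with $i\le r$. One of these coefficients is $-(r+1)k$. By Cramer's rule, $k$ is the restriction of a meromorphic section $K$ of $L\boxtimes\bar L$. By \eqref{hankel} a power of $K$ is holomorphic, so $K$ is holomorphic.

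The variety $X$ is affine because $L\boxtimes\bar L$ is ample. Finally, each $c_j$ is a linear combination, with constant coefficients, of $r+1$ consecutive functions $b_m/K^m$.
\end{proof}

Since $K$ is real on $\Delta$, we have $K(z,\bar x)=\overline{K(x,\bar z)}$. For $\sigma\in H^0(M,L^m)$ and $m$ large, the reproducing formula reads
\begin{equation}\label{repr}
m^N\sigma(x)=\int_Mq(m;x,\bar z)\,K(x,\bar z)^m\,\sigma(z)\,K(z,\bar z)^{-m}\,dV(z).
\end{equation}
Calabi's diastasis function of $g$ is
$$u(x,z)=-\log\frac{|K(x,\bar z)|^2}{K(x,\bar x)K(z,\bar z)} .$$
It is symmetric, and on $\{K(x,\bar z)\ne0\}$ it is smooth, proper and bounded below.

Let $Z_L\to M$ be the affine bundle whose local holomorphic sections are the holomorphic connections on $L$. It is modelled on $T^*M$ and is called the twisted cotangent bundle, or \emph{canonical extension}, of $M$ \cite{Don,GW}. Define $Z_{\bar L}\to\bar M$ in the same way. There are morphisms
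\begin{align*}
\phi&:X\to Z_L, & (x,w)&\mapsto(x,\de_x\log K(x,w)),\\
\phi'&:X\to Z_{\bar L}, & (x,w)&\mapsto(w,\de_w\log K(x,w)).
\end{align*}
They are exchanged by the involution $(x,\bar z)\mapsto(z,\bar x)$. Near $\Delta$ such maps exist for every real analytic \K\ metric. The aim of this section is the following global statement.

\begin{prop}\label{iso}
The maps $\phi$ and $\phi'$ are isomorphisms, and $u\ge0$. In particular, for every $x\in M$ the open set $U_x=\{z\in M\ |\ K(z,\bar x)\ne0\}$ is isomorphic to $\C^n$.
\end{prop}

Its proof rests on two more lemmata.

\begin{lem}\label{etale}
The maps $\phi$ and $\phi'$ are \'etale.
\end{lem}

\begin{proof}
Both Jacobians equal $\delta=\det(\de_{x_i}\de_{w_j}\log K)$, which is a regular section of $K_M\boxtimes K_{\bar M}$ on $X$, positive on $\Delta$. Write $F=[F_0:\dots:F_d]$ and $K'(x,\bar z)=\sum_iF_i(x)\overline{F_i(z)}$. Then \eqref{R} extends from $\Delta$ to the identity
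$$\de_x\de_w\log\delta+c\,\de_x\de_w\log K'=-t\,\de_x\de_w\log K ,$$
whose right-hand side is regular on $X$.

Suppose that $\delta$ vanishes to order $\alpha>0$ along a prime divisor $E\subset X$. Let $\beta\geq0$ be the order of $K'$ along $E$, and let $e$ be a reduced local equation of $E$. The double pole of the left-hand side is $-(\alpha+c\beta)\,e^{-2}\,\de_xe\otimes\de_we$. Therefore $\de_xe$ or $\de_we$ vanishes identically on $E$, and the closure of $E$ is the pull-back of a divisor on one of the two factors. Such a divisor meets $\Delta$, which is impossible since $\Delta\subset X$ and $\delta>0$ on $\Delta$.
\end{proof}

\begin{lem}\label{critical}
For every $x\in M$, the only critical point of $u(x,\cdot)$ in $U_x$ is $x$.
\end{lem}

\begin{proof}
Suppose that $d_zu(x_0,z_0)=0$ with $z_0\ne x_0$. Let $z_0,z_1,\dots,z_k$ be all the points $z\in U_{x_0}$ such that
$$d_zu(x_0,z)=0,\qquad d_xu(x_0,z)=d_xu(x_0,z_0).$$
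There are finitely many, because the second equation says that $\phi(x_0,\bar z)=\phi(x_0,\bar z_0)$.

For $l$ large, choose $\tau,\tau'\in H^0(M,L^l)$ such that $\tau$ vanishes at $x_0,z_1,\dots,z_k$ but not at $z_0$, and $\tau'(x_0)\ne0$. Fix a frame of $L$ near $x_0$, and for $x$ near $x_0$ put
$$f_x(z)=\frac{\tau(z)\tau'(x)-\tau'(z)\tau(x)}{K(z,\bar x)^l}.$$
Then $f_x(x)=0$, $f_{x_0}(z_0)\ne0$, and $f_{x_0}(z_j)=0$ for $j\ge1$. Applying \eqref{repr} to $\sigma=f_xK(\cdot,\bar x)^m$, we see that
$$\Phi_x(s)=\int_Mq(s;x,\bar z)\,f_x(z)\,e^{-su(x,z)}\,dV(z)$$
vanishes at all large integers $s$.

Choose $m_1>0$ so that all the functions $c_jf_xe^{-m_1u}$ are bounded. On the half-plane $\operatorname{Re}s\ge m_1$, the function $s^{-r}e^{s\min u}\Phi_x(s)$ is bounded, continuous, and holomorphic in the interior. Its zeros violate the Blaschke condition, so $\Phi_x\equiv0$. Every $\rho\in C_c^\infty(\R)$ is a superposition, with Schwartz density, of the exponentials $y\mapsto e^{-sy}$ with $\operatorname{Re}s=m_1$. Consequently
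\begin{equation}\label{test}
\sum_{j=0}^r(-1)^j\int_Mc_j(x,\bar z)\,f_x(z)\,\rho^{(j)}(u(x,z))\,dV(z)=0 .
\end{equation}

Let $\varphi$ be a smooth real function near $x_0$ with $d\varphi(x_0)=d_xu(x_0,z_0)$, and put $\Theta(x,z)=u(x,z)-\varphi(x)$. The critical points of $\Theta$ with $x=x_0$ are exactly the points $(x_0,z_j)$. At each of them the real Hessian is
$$\begin{pmatrix}u_{xx}-\varphi_{xx}&u_{xz}\\ u_{zx}&u_{zz}\end{pmatrix},$$
and $u_{xz}$ is invertible by Lemma \ref{etale}. The determinant is a polynomial in $\varphi_{xx}$, and it is nonzero when $\varphi_{xx}=u_{xx}$. We can therefore choose $\varphi$ so that all these critical points are nondegenerate.

Take $\chi\in C_c^\infty(\R)$ equal to $1$ near the values $u(x_0,z_j)$, and a cut-off function $\chi_1$ equal to $1$ near $x_0$. The function $\chi_1(x)\chi(u(x,z))$ has compact support in $\{K(x,\bar z)\neq0\}$. If the support of $\chi_1$ is small enough, that support contains no other critical point of $\Theta$.

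Now use $\rho(y)=\chi(y)e^{i\lambda y}$ in \eqref{test}, multiply by $\chi_1(x)e^{-i\lambda\varphi(x)}$, integrate in $x$, and divide by $(-i\lambda)^r$. Since $c_r=1$, this gives
$$\iint e^{i\lambda\Theta}\Big(\chi_1(x)\chi(u)f_x(z)+\sum_{j=1}^r\lambda^{-j}A_j(x,z)\Big)\,dV(z)\,dV(x)=0,$$
where the $A_j$ are smooth, independent of $\lambda$, and supported in the same compact set. By stationary phase \cite[Theorem 7.7.5]{Hor}, as $\lambda\to+\infty$ the left-hand side equals
$$\lambda^{-2n}\big(C\,f_{x_0}(z_0)\,e^{i\lambda\Theta(x_0,z_0)}+O(\lambda^{-1})\big),\qquad C\neq0 .$$
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{iso}]
The equation $d_zu(x,z)=0$ is equivalent to $\phi'(x,\bar z)=\phi'(z,\bar z)$. By Lemma \ref{critical}, the fibre of $\phi'$ over each point of $\phi'(\Delta)$ is a single point. Since $\phi'$ is \'etale, $\phi'(\Delta)$ is totally real of maximal dimension, hence Zariski dense in $Z_{\bar L}$. So $\phi'$ is \'etale and birational, and is therefore an open immersion.

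Fix $x\in M$. The function $u(x,\cdot)$ is proper and bounded below on $U_x$. Its only critical point is $x$, where it has a nondegenerate minimum with value $0$. Thus $u\ge0$ and $U_x$ is contractible.

The map $\phi'(\cdot,\bar x)$ embeds the affine variety $U_x$ as an open subset of the fibre $\C^n$ of $Z_{\bar L}$ over $\bar x$. The complement is either empty or a hypersurface. The second case is excluded because $H^1(U_x,\C)=0$. Hence $\phi'$ is an isomorphism, and by symmetry so is $\phi$.
\end{proof}

\section{Global differential operators}\label{sec3}

For a line bundle $E$ on $M$, let $\D(E)$ be the sheaf of algebraic differential operators acting on $E$, and let $\D_{\le k}(E)$ be the subsheaf of operators of order at most $k$. In this section we prove the following.

\begin{prop}\label{generated}
For all large $m$, the sheaf $\D(L^m)$ is generated by its global sections as a left $\Oo_M$-module.
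\end{prop}

Fix $x\in M$. Use $\phi'(\cdot,\bar x)$ to define coordinates $z$ on $U=U_x\cong\C^n$, centred at $x$, and let $w$ be the conjugate coordinates on the conjugate open subset of $\bar M$. In these coordinates
$$\kappa(z,w)=\frac{K(z,w)K(x,\bar x)}{K(z,\bar x)K(x,w)}$$
is a polynomial, and $\kappa(z,\bar z)=e^{u(x,z)}$. Each $z_i$ is the quotient of a section of $L$ by $K(\cdot,\bar x)$. Hence
\begin{equation}\label{growth}
1+|z|^2\le C\,\kappa(z,\bar z).
\end{equation}
Let $\m=(z_1,\dots,z_n)\subset\C[z]$. On the ring $\mathcal R=\C[z,w,\kappa^{-1},s]$ consider the $\C[z,s]$-linear operators
$$\nabla_j=\kappa^{s}\circ\de_{w_j}\circ\kappa^{-s}=\de_{w_j}-s\,\kappa^{-1}\de_{w_j}\kappa .$$

\begin{lem}\label{exact}
For every $H\in\mathcal R$ there are an integer $k$ and a nonzero polynomial $b(s)$ such that $b(s)\,\m^{k+1}H\subset\sum_j\nabla_j\mathcal R$.
\end{lem}

We use two facts from the theory of $\D$-modules. In both, characteristic varieties are taken for the filtration in which vector fields and the central variables $s_i$ have degree one.

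\begin{itemize}
\item[(D1)] Let $f_1,f_2$ be nonzero regular functions on a smooth connected variety $Y$. Let $W\subset T^*Y\times\C^2$ be the closure of the set of points $(s_1\,d\log f_1+s_2\,d\log f_2,\ s_1,s_2)$ over $\{f_1f_2\ne0\}$. Then $W$ is the characteristic variety of $\D_Y[s_1,s_2]f_1^{s_1}f_2^{s_2}$, and $W\cap\{s_1=s_2=0\}$ is a conic Lagrangian subvariety of $T^*Y$. See \cite{BMM,Mai}, and \cite{Kas} for a single function.

\item[(D2)] Let $\mathcal L$ be a coherent $\D[s]$-module on $U\times\bar M$. The cohomology sheaves of its direct image under the projection to $U$ are coherent $\D_U[s]$-modules. Their characteristic varieties consist of points $(z,\xi,s)$ such that $(z,w;\xi,0;s)$ is characteristic for $\mathcal L$ for some $w\in\bar M$. This is Kashiwara's estimate for proper direct images (\cite{Kas}, \cite[\S2.5]{HTT}). Its proof is unaffected by the central variable: one filters the relative de Rham complex, and the associated graded complex is the Koszul complex of the zero section of $T^*\bar M$.
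\end{itemize}

\begin{proof}[Proof of Lemma \ref{exact}]
On $U\times\bar M$, in local frames of $\bar L$, put
$$f_1=\frac{K(x,w)}{K(x,\bar x)},\qquad f_2=\frac{K(z,w)}{K(z,\bar x)},$$
so that $\kappa=f_2/f_1$. The $\D[s]$-module $\mathcal L=\Oo[(f_1f_2)^{-1},s]\,\kappa^{-s}$ is globally defined on $U\times\bar M$. The open set $\{f_1f_2\ne0\}$ is the affine variety with coordinate ring $\C[z,w,\kappa^{-1}]$. Hence the relative de Rham cohomology of $\mathcal L$ in degree $n$ is
$$\mathcal N=\mathcal R\Big/\sum_j\nabla_j\mathcal R .$$

The module $\mathcal L$ is the increasing union of the coherent submodules $\mathcal L_l$ generated locally by $f_1^{s-l}f_2^{-s-l}$. So $\mathcal N=\varinjlim\mathcal N_l$, where $\mathcal N_l$ is the corresponding cohomology of $\mathcal L_l$. Locally $\mathcal L_l$ is a quotient of the module in (D1), so its characteristic variety lies in $W\cap\{s_1=-s_2=s\}$.

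Let $(z_0,\xi,s)$ be a characteristic point of $\mathcal N_l$ with $s\ne0$. We claim that $z_0=x$. By (D1) and (D2), there are points $(z_\nu,w_\nu)\to(z_0,w_0)$ with $f_1f_2\neq0$ and numbers $s_{1,\nu}\to s$, $s_{2,\nu}\to-s$ such that, evaluating at $(z_\nu,w_\nu)$,
\begin{equation}\label{limits}
s_{2,\nu}\,\de_z\log f_2\to\xi,\qquad
s_{1,\nu}\,\de_w\log f_1+s_{2,\nu}\,\de_w\log f_2\to0 .
\end{equation}
By the first limit, $\phi(z_\nu,w_\nu)$ converges in $Z_L$. Since $\phi$ is an isomorphism, $(z_0,w_0)\in X$. The second limit now says that $\phi'(x,w_\nu)\to\phi'(z_0,w_0)$. Since $\phi'$ is an isomorphism, $z_0=x$, as claimed.

Thus, over $U\setminus\{x\}$, the characteristic variety of $\mathcal N_l$ lies in $\{s=0\}$. There, by (D1) and (D2), it is contained in the direct image of a conic Lagrangian variety under a proper map. This image is isotropic \cite[Proposition 8.3.11]{KS}. It follows that $\mathcal N_l$ is a holonomic $\D$-module on $U\setminus\{x\}$.

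Endomorphisms of a holonomic module form a finite dimensional algebra. So some nonzero polynomial $b_l(s)$ annihilates $\mathcal N_l$ on $U\setminus\{x\}$. Every element of $b_l(s)\mathcal N_l$ is then annihilated by a power of $\m$. The class of $H$ in $\mathcal N$ comes from some $\mathcal N_l$, and the lemma follows.
\end{proof}

Let $a\in\Oo(X)$. For $m$ large, $aK^m$ is a holomorphic section on $M\times\bar M$, and we define an endomorphism of $H^0(M,L^m)$ by
$$P_a\sigma(x)=\int_Ma(x,\bar z)\,K(x,\bar z)^m\,\sigma(z)\,K(z,\bar z)^{-m}\,dV(z).$$

\begin{lem}\label{differential}
There is an integer $k$, depending only on $a$, such that for all large $m$ the operator $P_a$ is induced by a global section of $\D_{\le k}(L^m)$.
\end{lem}

\begin{proof}
First fix $x$, with the notation above, and let $\m_x$ be its ideal sheaf. Write $\sigma=f\,K(\cdot,\bar x)^m$ with $f\in\C[z]$. Up to a nonzero factor,
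$$P_a\sigma(x)=\int_{\C^n}f(z)\,H(z,\bar z)\,\kappa(z,\bar z)^{-m}\,d\lambda(z),$$
where $d\lambda$ is Lebesgue measure and $H=a(x,w)\det(\de_{z_i}\de_{w_j}\log\kappa)\in\mathcal R$. Let $k$ and $b$ be given by Lemma \ref{exact}. We claim that, for large $m$,
\begin{equation}\label{jets}
P_a\sigma(x)=0\quad\text{for all }\sigma\in H^0(M,L^m\otimes\m_x^{k+1}).
\end{equation}

Choose $l$ and sections $\gamma_i$ generating $L^l\otimes\m_x^{k+1}$. By Serre vanishing, for large $m$ every $\sigma$ as in \eqref{jets} is a sum $\sum_i\gamma_i\sigma_i$ with $\sigma_i\in H^0(M,L^{m-l})$. Accordingly $f=\sum_ig_if_i$, where the polynomials $g_i\in\m^{k+1}$ are independent of $m$ and $|f_i|\le C_i\,\kappa(z,\bar z)^{m/2}$. Write $b(s)g_iH=\sum_j\nabla_jH_{ij}$ with $H_{ij}\in\mathcal R$. Setting $s=m$ and $w=\bar z$ gives
$$b(m)\,fH\kappa^{-m}=\sum_{i,j}\de_{\bar z_j}\big(f_iH_{ij}\kappa^{-m}\big).$$
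By \eqref{growth}, the functions in parentheses are $O(|z|^{-m+C'})$ at infinity, with $C'$ independent of $m$. For large $m$ we have $b(m)\ne0$, and Stokes' theorem gives \eqref{jets}.

It remains to make $k$ uniform in $x$. For each $k$, choose $m_k$ such that $H^0(M,L^m)\otimes\Oo_M\to J^kL^m$ is surjective for $m\ge m_k$. For such $m$, condition \eqref{jets} says that the holomorphic bundle map $(x,\sigma)\mapsto P_a\sigma(x)$ vanishes at $x$ on the kernel of this surjection. Hence, for $m'\ge m_k$, the set $M_{k,m'}$ of points at which \eqref{jets} holds for all $m\ge m'$ is analytic.

These countably many analytic sets cover $M$, so one of them equals $M$. For the corresponding $k$ and all large $m$, the operator $P_a$ factors through a holomorphic bundle map $J^kL^m\to L^m$. This is a global differential operator of order at most $k$, algebraic because $M$ is projective.
\end{proof}

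\begin{proof}[Proof of Proposition \ref{generated}]
Cover $M$ by finitely many affine open sets on which $L$ and $T_M$ are trivial. Let $V$ be one of them, and let $v$ belong to a fixed frame of $T_M$ on $V$. Write $\pi:X\to M$ for the projection. The graph of $\pi$ embeds $\pi^{-1}(V)$ as a closed subvariety of the affine variety $V\times X$. Therefore $\Oo(V)\otimes\Oo(X)\to\Oo(\pi^{-1}(V))$ is surjective.

Apply this to the functions $v(c_j)$ and $c_j\,v(\log K)$, where $v$ acts on the first variable. We get
$$v\big(q(m)K^m\big)=\sum_ig_i(m;x)\,a_i(x,w)\,K^m ,$$
with finitely many $a_i\in\Oo(X)$ independent of $m$, and with $g_i\in\Oo(V)[m]$. Differentiating \eqref{repr} yields
$$m^Nv(\sigma)=\sum_ig_i\,P_{a_i}\sigma\quad\text{on }V,\qquad\sigma\in H^0(M,L^m).$$
By Lemma \ref{differential}, both sides are differential operators of order at most some $k$ independent of $m$. For large $m$ the global sections of $L^m$ generate its $k$-jets, so the equality holds between the differential operators themselves.

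Put $\mathcal A=H^0(M,\D(L^m))$. We have shown that
\begin{equation}\label{first}
\D_{\le1}(L^m)\subset\Oo_M\cdot\mathcal A .
\end{equation}
For a local vector field $v$, a local function $f$ and $P\in\mathcal A$, we have $vfP=v(f)P+fvP$. This lies in $\Oo_M\cdot\mathcal A$ by \eqref{first}, since $\mathcal A$ is a ring. So $\Oo_M\cdot\mathcal A$ is a left ideal containing $1$, and it equals $\D(L^m)$.
\end{proof}

\section{The proofs of Theorem \ref{main} and Theorem \ref{class}}\label{sec4}

By Proposition \ref{iso}, the canonical extension $Z_L$ is affine. A conjecture of Greb--Wong \cite{GW} and H\"oring--Peternell \cite{HP} then predicts that $T_M$ is nef (see \cite{DH} for surfaces). We do not appeal to that conjecture. We use instead Proposition \ref{generated} and the large centre of the ring of differential operators in positive characteristic, described in \cite{BMR}.

\begin{lem}\label{nef}
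Let $M$ be a complex projective manifold and $E$ a line bundle on $M$. If $\D(E)$ is generated by global sections as a left $\Oo_M$-module, then $T_M$ is nef.
\end{lem}

\begin{proof}
Suppose not. Then there are a smooth projective curve $C$, a morphism $f:C\to M$, and a quotient line bundle $f^*T_M\to Q$ with $\deg Q<0$. There are also finitely many global operators $P_i$ such that $\D_{\le1}(E)\subset\sum_i\Oo_MP_i$.

We regard $\D(E)$ as the enveloping algebra of the Atiyah algebra of $E$, that is, as the sheaf of crystalline differential operators. This makes sense over any base, and the subsheaves $\D_{\le k}(E)$ are vector bundles compatible with base change. All the data above are defined over a finitely generated subring of $\C$. Specializing, we may assume that they are defined over an algebraically closed field of characteristic $p>0$. The argument following \eqref{first} still applies, so $\D=\D(E)$ is still generated by its global sections as a left $\Oo_M$-module.

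Let $\mathrm{Fr}:M\to M'$ be the relative Frobenius morphism, and denote Frobenius twists by primes. By \cite[\S1.3]{BMR}, the centre of $\mathrm{Fr}_*\D$ is $\Sym T_{M'}$, and $\mathrm{Fr}_*\D$ is locally free of rank $p^{2n}$ over its centre. The twist by $E$ does not change the centre, because changes of frame act by inner automorphisms. Thus $\mathrm{Fr}_*\D$ is a vector bundle on $T^*M'$.

The surjection $f'^*T_{M'}\to Q'$ defines a morphism to $T^*M'$ from the surface $S=\operatorname{Spec}_{C'}\Sym Q'$. Let $\mathcal V$ be the pull-back of $\mathrm{Fr}_*\D$ to $S$, and let $\mathcal G$ be the direct image of $\mathcal V$ on $C'$. Then $\mathcal G$ has infinite rank over $\Oo_{C'}$.

The zero section $C'\subset S$ has conormal bundle $Q'$, of negative degree. Hence $H^0(C',\mathcal V|_{C'}\otimes Q'^{\,l})=0$ for all large $l$. Filtering the sections of $\mathcal V$ by their order of vanishing along $C'$, we find that $H^0(C',\mathcal G)=H^0(S,\mathcal V)$ is finite dimensional.

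On the other hand, $\mathcal G$ is a quotient of $f'^*\mathrm{Fr}_*\D$ as a left module over $\mathcal B=f'^*\mathrm{Fr}_*\Oo_M$. So it is generated over $\mathcal B$ by the images of the global sections of $\D$, and these images lie in $H^0(C',\mathcal G)$. Since $\mathcal B$ has finite rank $p^n$, the sheaf $\mathcal G$ is coherent over $\Oo_{C'}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{iso}, $M$ contains $\C^n$ as a Zariski open subset. So $M$ is rational, and in particular simply connected. By Proposition \ref{generated} and Lemma \ref{nef}, $T_M$ is nef. A simply connected compact \K\ manifold with nef tangent bundle is Fano, by the structure theorem of Demailly, Peternell and Schneider \cite{DPS}.

For bigness we argue as in \cite{GW}. The variety $Z_L$ is the complement of a tautological divisor $H\cong\mathbb P(T_M)$ in the projectivization of the Atiyah algebra of $L$. The divisor $H$ is big, because its complement is affine. It is nef, because the Atiyah algebra is an extension of $T_M$ by $\Oo_M$. Hence $(H|_H)^{2n-1}=H^{2n}>0$, and $T_M$ is big.
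\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The implications (c)$\Rightarrow$(b) and (b)$\Rightarrow$(a) were recalled in the Introduction. Assume (a). By Theorem \ref{main}, $M$ is Fano with nef tangent bundle. By \cite{Ka1,Ka2} if $b_2(M)\ge n-4$, and by \cite{OAI} in the remaining case with $n=6$, the manifold $M$ is rational homogeneous. The same conclusion holds whenever the Campana--Peternell conjecture holds in dimension $n$.

Averaging $\omega$ over a maximal compact subgroup of $\mathrm{Aut}^0(M)$ gives a homogeneous \K\ form in the class $[\omega]$, and this form has constant scalar curvature. Two cscK metrics in the same class differ by an automorphism \cite{BB}. Therefore $g$ is homogeneous.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A \K--Einstein metric is cscK and satisfies \eqref{R}, so (i) follows from Theorem \ref{class}. In (ii), a regular quantization has constant scalar curvature, so its Ricci form is harmonic. If $c_1(M)$ is proportional to $[\omega]$, the metric is then \K--Einstein, and (i) applies. The converse is the implication (c)$\Rightarrow$(b).
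\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1} C. Arezzo, A. Loi, \emph{Quantization of K\"ahler manifolds and the asymptotic expansion of Tian--Yau--Zelditch}, J. Geom. Phys. 47 (2003).

\bibitem{AL2} C. Arezzo, A. Loi, \emph{Moment maps, scalar curvature and quantization of K\"ahler manifolds}, Comm. Math. Phys. 246 (2004).

\bibitem{ALZ} C. Arezzo, A. Loi, F. Zuddas, \emph{On homothetic balanced metrics}, arXiv:1105.5315.

\bibitem{BB} R. Berman, B. Berndtsson, \emph{Convexity of the K-energy on the space of K\"ahler metrics and uniqueness of extremal metrics}, J. Amer. Math. Soc. 30 (2017).

\bibitem{BMR} R. Bezrukavnikov, I. Mirkovi\'c, D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008).

\bibitem{BMM} J. Brian\c{c}on, Ph. Maisonobe, M. Merle, \emph{\'Equations fonctionnelles associ\'ees \`a des fonctions analytiques}, Proc. Steklov Inst. Math. 238 (2002).

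\bibitem{CGR} M. Cahen, S. Gutt, J. Rawnsley, \emph{Quantization of K\"ahler manifolds I}, J. Geom. Phys. 7 (1990).

\bibitem{CP} F. Campana, T. Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. 289 (1991).

\bibitem{CL} F. Cannas Aghedu, A. Loi, \emph{The Simanca metric admits a regular quantization}, arXiv:1809.04431.

\bibitem{Cat} D. Catlin, \emph{The Bergman kernel and a theorem of Tian}, in: Analysis and geometry in several complex variables, Birkh\"auser, 1999.

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994).

\bibitem{DH} F. A. Denisi, A. H\"oring, \emph{Canonical extensions of ruled surfaces over elliptic curves}, arXiv:2610.03048.

\bibitem{Don} S. K. Donaldson, \emph{Holomorphic discs and the complex Monge--Amp\`ere equation}, J. Symplectic Geom. 1 (2002).

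\bibitem{EXX} P. Ebenfelt, M. Xiao, H. Xu, \emph{Szeg\H{o} kernels and logarithmic flatness of K\"ahler metrics}, arXiv:2611.27099.

\bibitem{GW} D. Greb, M. L. Wong, \emph{Canonical complex extensions of K\"ahler manifolds}, J. London Math. Soc. 101 (2020).

\bibitem{HP} A. H\"oring, T. Peternell, \emph{Stein complements in compact K\"ahler manifolds}, Math. Ann. 390 (2024).

\bibitem{Hor} L. H\"ormander, \emph{The analysis of linear partial differential operators I}, Springer, 1983.

\bibitem{HTT} R. Hotta, K. Takeuchi, T. Tanisaki, \emph{$D$-modules, perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem{Ka1} A. Kanemitsu, \emph{Fano $5$-folds with nef tangent bundles}, Math. Res. Lett. 24 (2017).

\bibitem{Ka2} A. Kanemitsu, \emph{Fano $n$-folds with nef tangent bundle and Picard number greater than $n-5$}, Math. Z. 284 (2016).

\bibitem{Kas} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

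\bibitem{KS} M. Kashiwara, P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{LC} A. Loi, M. Caib\u{a}r, \emph{Projectively induced K\"ahler--Einstein surfaces}, arXiv:2609.22832.

\bibitem{LMZ} A. Loi, R. Mossa, F. Zuddas, \emph{Finite TYCZ expansions and cscK metrics}, arXiv:1903.07679.

\bibitem{LPZ} A. Loi, M. Palmieri, F. Zuddas, \emph{The Szeg\H{o} log-term and local rigidity of K\"ahler--Einstein polarizations of compact Hermitian symmetric spaces}, arXiv:2611.12708.

\bibitem{Lu} Z. Lu, \emph{On the lower order terms of the asymptotic expansion of Tian--Yau--Zelditch}, Amer. J. Math. 122 (2000).

\bibitem{LS} Z. Lu, Y. Shi, \emph{Local rigidity of Bergman logarithmic flatness on compact Hermitian symmetric spaces}, arXiv:2611.14507.

\bibitem{LT} Z. Lu, G. Tian, \emph{The log term of the Szeg\H{o} kernel}, Duke Math. J. 125 (2004).

\bibitem{Mai} Ph. Maisonobe, \emph{Filtration relative, l'id\'eal de Bernstein et ses pentes}, Rend. Semin. Mat. Univ. Padova 150 (2023).

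\bibitem{OAI} OpenAI, \emph{The Campana--Peternell conjecture in dimension six}, preprint, September 2026, github.com/openai/math.

\bibitem{PS} M. Palmieri, W.-C. Shen, \emph{Toeplitz coefficients and the Lu--Tian correspondence on Sasakian manifolds}, arXiv:2611.21343.

\bibitem{Zel} S. Zelditch, \emph{Szeg\H{o} kernels and a theorem of Tian}, Internat. Math. Res. Notices (1998), no.~6.

\end{thebibliography}

\end{document}
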